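\documentclass[aps,twocolumn,groupedaddress,floatfix]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\vect}[1]{{\mathbf #1}}

\begin{document}

\title{Pinning the band edge to enlarge and cool the N\'{e}el state}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the confinement produced by the beams of a simple-cubic optical lattice can be cancelled exactly. Along each axis, an attractive lattice is combined with a repulsive running wave of the same profile and a repulsive second-harmonic standing wave with the squared profile. A chosen edge of the lowest band is then independent of the local depth, for every depth and every transverse profile. Gaussian beams with waists $w$, $w$ and $w/\sqrt2$ achieve this, whereas no finite set of Gaussian running waves can. In the Hartree approximation the N\'{e}el insulator fills the whole region where $U>7t$, with no parameters to fit. A deep part of the same lattice forms a flat band at the chemical potential. We prove, within the Hubbard model, that it holds the N\'{e}el core at an equilibrium temperature exponentially small in its depth, at fixed volume and entropy.
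\end{abstract}

\maketitle

\subsection{Introduction}

Antiferromagnetic (AF) order in an optical lattice requires a large region with one fermion per site, at a temperature below the superexchange energy. The lattice beams work against both requirements. Their intensity varies across the cloud, and the resulting shift of the lowest band easily exceeds the Mott gap. Mathy, Huse and Hulet \cite{MHH} proposed to offset this shift with running waves of a different waist, which enlarges the N\'eel region and lets atoms evaporate in the lattice. Their scheme rests on a power-law fit to the depth dependence of the gap, and was analyzed along the body diagonals of the trap. Compensated lattices were later used to observe AF correlations \cite{Hart,Mazurenko}. The three-dimensional N\'eel transition was reached with flat-top beams and a box \cite{Shao}. There the band still responds linearly to the intensity, and a corrugation of $0.6\%$ leaves site-energy disorder of the order of the hopping $t$ \cite{Shao,Song}.

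Lower temperatures have come from entropy reservoirs \cite{Bernier,Mazurenko,Qu} and from converting a band insulator \cite{Xu}. For given volumes and entropy, a reservoir with the same hopping as the system leaves the temperature at a fixed fraction of $t$. Spatially varying hopping can do better \cite{Rousseau,Cone,Zaletel}, but the large potential shift that comes with a deeper lattice must then be removed by separate means. The deep-lattice spin reservoir of Ref.~\cite{Zaletel} also holds at most $k_B\ln2$ per atom.

In this work we replace the fit by an identity. One additional standing wave per axis makes the bottom or the top of the lowest band exactly independent of the lattice depth. The corrections to the local density approximation (LDA) can be bounded explicitly, and the result holds off the diagonals and for arbitrary beam profiles, including imperfect flat tops. We show that the residual potential of Ref.~\cite{MHH} is exponentially larger than the bandwidth in a deep lattice, however its parameters are chosen. Removing this residual also turns a deep lattice into a reservoir of mobile atoms whose entropy remains available as $T/t\to0$.

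The one-dimensional eigenfunctions we use are known. They are the simplest solutions of the Whittaker--Hill equation \cite{Magnus,Razavy}, and they were applied to optical superlattices of fixed depth by Mirahmadi {\it et al.} \cite{Mirahmadi}. The factorization behind them is that of supersymmetric quantum mechanics \cite{Cooper}. What we add is that their solvability condition can be met at every point of an inhomogeneous beam at once, together with the consequences for the trapped gas.

\subsection{The model}

As in Ref.~\cite{MHH}, we take two-component fermions with a repulsive contact interaction, and we neglect the divergence of each beam along its axis. Energies are in units of the recoil energy $E_R$ and lengths in units of $1/k_R$, so the lattice spacing is $d=\pi$. We set $k_B=1$. Apart from an external box or trap $V_{ext}$, the one-atom Hamiltonian is
\begin{equation}
\hat h=-\nabla^2+\sum_{j=1}^3 v_\nu(x_j;a_j),
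\end{equation}
where
\begin{eqnarray}
v_\nu(x;a)&=&-8(\nu+1)\,a\cos^2x+4(2\nu+1)\,a\nonumber\\
&&+\,4a^2\sin^2 2x .
\label{eq:v}
\end{eqnarray}
The index $\nu=0$ or $1$ labels two designs. The profile $a_j\ge0$ is any bounded function of the two coordinates transverse to axis $j$, with bounded gradient.

The three terms of Eq.~(\ref{eq:v}) are an attractive lattice of depth $V_L$, a repulsive running wave of height $V_C$, and a repulsive standing wave of depth $V_2$ at half the wavelength, with nodes on the lattice sites. Their local ratios are
\begin{equation}
\begin{array}{lll}
\nu=0:& V_C=V_L/2,& V_2=V_L^2/(16E_R),\\[2pt]
\nu=1:& V_C=3V_L/4,& V_2=V_L^2/(64E_R).
\end{array}
\label{eq:ratios}
\end{equation}
For a Gaussian lattice, $a=a_0e^{-2\rho^2/w^2}$, all three beams are Gaussian, with waists $w$, $w$ and $w/\sqrt2$. For a general profile, the squared intensity is what undepleted frequency doubling of the lattice light produces. For $^6$Li the two colors can be 1064~nm and 532~nm, as in Ref.~\cite{Hart}.

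\subsection{Pinning the band edge}

For $\psi=e^{a\cos2x}\phi(x)$ with constant $a$, differentiation gives
\[
\frac{\psi''}{\psi}=4a^2\sin^22x-4a\cos2x-4a\sin2x\,\frac{\phi'}{\phi}+\frac{\phi''}{\phi}.
\]
Inserting $\phi=1$ and $\phi=\cos x$, we obtain for every $a$
\begin{equation}
(-\partial_x^2+v_\nu)\,\psi_\nu=\nu\,\psi_\nu,\qquad
\psi_\nu=e^{a\cos2x}\cos^\nu x .
\label{eq:exact}
\end{equation}
Since $\psi_0$ is positive, it is the bottom of the lowest band. For $\nu=1$ the choice $\phi=\sin x$ gives a second eigenfunction, with energy $1+8a$. Both $\nu=1$ functions are antiperiodic with one zero per period. By the oscillation theorem \cite{Magnus} they bound the first gap, so $\psi_1$ is the top of the lowest band.

The three directions add. Within the LDA, therefore, {\it the band bottom is at $0$ for $\nu=0$, and the band top is at $3E_R$ for $\nu=1$, at every point of the trap.} The depths $a_1,a_2,a_3$ need not be equal.

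We now drop the LDA. Define
\[
\Psi=\prod_j\psi_\nu(x_j;a_j),\qquad
\vect{b}=\sum_j\cos2x_j\,\nabla a_j ,
\]
so that $|\vect{b}|\le G\equiv\sum_j\sup|\nabla a_j|$. For $f=\chi\Psi$ we claim that
\begin{equation}
\langle f|\hat h-3\nu|f\rangle=\int d\vect{r}\,|\nabla\chi+\vect{b}\chi|^2\,\Psi^2 .
\label{eq:form}
\end{equation}
On a line parallel to axis $j$ the parameter $a_j$ is constant. Write $f=\psi u$ there, with $\psi=\psi_\nu(x_j;a_j)$. Equation~(\ref{eq:exact}) gives
\[
|\partial_jf|^2+(v_\nu-\nu)|f|^2=\psi^2|\partial_ju|^2+\partial_j(\psi\psi'|u|^2).
\]
The last term integrates to zero if $\chi$ decays, or if the integral ends on zeros of $\psi$. Also $\psi\,\partial_ju=(\partial_j\chi+b_j\chi)\Psi$. Integrating over all lines and summing over $j$ proves Eq.~(\ref{eq:form}).

For $\nu=0$, every state has the form $\chi\Psi$, so $\hat h\ge0$ exactly. No beam profile can create a pocket that binds an atom. Conversely, take $\chi=e^{-|\vect{r}-\vect{r}_0|/\ell}$ with $\ell<1/G$. The envelope of $\Psi$ grows at most as $e^{G|\vect{r}-\vect{r}_0|}$, so this state is localized around the arbitrary point $\vect{r}_0$. Its energy obeys
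\begin{equation}
0\le E\le(G+1/\ell)^2 .
\end{equation}

For $\nu=1$, $\Psi$ vanishes on the faces of every unit cell. Equation~(\ref{eq:form}) shows that any state vanishing on these faces has energy at least $3$. Taking $\chi=1$ in a single cell gives the matching upper bound. The lowest level of each cell with hard walls thus satisfies
\begin{equation}
3\le E_{\rm cell}\le3+G^2 .
\label{eq:cell}
\end{equation}
For Gaussian beams $G=6e^{-1/2}a_0/w$. With $a_0=0.5$ and $w=100d$, the error $G^2$ is about $3\times10^{-5}E_R$.

The hopping for $\nu=1$ also has a closed form. Let $f_e$ and $f_o$ be even and odd solutions at energy $E$, with unit Wronskian. The quasimomentum $q$ obeys $\cos^2(\pi q/2)=f_ef_o'$, evaluated at $x=\pi/2$ \cite{Magnus}. At $E=1$ we have $f_e=\psi_1$ and, after an integration by parts in $f_o=\psi_1\int_0^x\psi_1^{-2}$,
\[
f_o=e^{-a\cos2x}\sin x-8a\,\psi_1\!\int_0^x\! e^{-2a\cos2u}\sin^2u\,du .
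\]
Put $Q=\int_0^{\pi/2}\psi_1^2\,dx=\frac\pi4[I_0(2a)+I_1(2a)]$, where $I_n$ are modified Bessel functions. At $x=\pi/2$ we then have $f_e=0$ and $f_o'=-8aQ\psi_1'$. The identity $(f_e'\partial_Ef_e-f_e\partial_Ef_e')'=f_e^2$ gives $\partial_Ef_e=Q/\psi_1'$ at the same point. Hence $\cos^2(\pi q/2)=8aQ^2(1-E)$ to first order in $1-E$. The nearest-neighbor band $E=1-4t\cos^2(\pi q/2)$ with this curvature has
\begin{equation}
t(a)=\frac{1}{2\pi^2a\,[I_0(2a)+I_1(2a)]^2}\;\simeq\;\frac{e^{-4a}}{2\pi},
\label{eq:t}
\end{equation}
where the last form holds for large $a$. At $a=0.4$ we get $t\approx0.05E_R$, close to the value used in Ref.~\cite{Shao}. This needs $V_L=6.4E_R$ and only $V_2=0.64E_R$.

\subsection{The N\'{e}el region}

For the interacting gas we use the lowest-band Hubbard model with nearest-neighbor hopping. Let $t_1,t_2,t_3$ be the local hoppings and $\tau$ their sum. The bandwidth is $W=4\tau$, and $U$ is the local repulsion. Pinning fixes the center of the band at $2\tau$ for $\nu=0$ and at $3-2\tau$ for $\nu=1$.

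We first follow Ref.~\cite{MHH} and call a point AF when the chemical potential lies in the gap of the local zero-temperature Hartree solution. Let $\xi=-2\sum_jt_j\cos\pi q_j$. Measured from the center of the bare band, the Hartree bands are $U/2\pm(\xi^2+\Delta^2)^{1/2}$, where
\[
1=\frac U2\left\langle(\xi^2+\Delta^2)^{-1/2}\right\rangle_{\vect{q}} .
\]
Since $\langle\xi^2\rangle=2\sum_jt_j^2$, Jensen's inequality gives $\Delta^2\ge U^2/4-2\sum_jt_j^2$. A chemical potential at height $\eta$ above the band center is in the gap if $|\eta-U/2|<\Delta$. It is therefore enough that
\begin{equation}
\eta\,(U-\eta)>2\sum_jt_j^2 .
\label{eq:gap}
\end{equation}

For $\nu=1$ we set $\mu=3E_R$, so that $\eta=2\tau$ everywhere. The AF phase then occupies every point where
\begin{equation}
U>2\tau+\frac1\tau\sum_jt_j^2 .
\label{eq:region}
\end{equation}
The right side is at most $7\max_jt_j$, and also at most $3W/4$. {\it The N\'eel insulator thus fills the entire Mott regime $U>W$ and extends at least to $U=7t$, for any beam profile and any scattering length.} For Gaussian beams, choose $a_c$ so that $U>7t(a_c)$ whenever all $a_j\ge a_c$. The AF region contains the intersection of three cylinders, of volume
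\begin{equation}
8(2-\sqrt2)\,w^3\left[\tfrac12\ln(a_0/a_c)\right]^{3/2} .
\label{eq:volume}
\end{equation}
Because $\mu$ lies well above the free-space threshold, this design is meant to be used inside a box.

The design $\nu=0$ suits the evaporative scheme of Ref.~\cite{MHH}. The band bottom is zero in the lattice, along the single beams and in free space. The escape threshold is then set by $V_{ext}$ alone and stays fixed while the lattice is ramped. Every point with $W<\mu<U$ is AF. Indeed, $\eta=\mu-2\tau$ lies between $2\tau$ and $U-2\tau$, so $\eta(U-\eta)>4\tau^2$ and Eq.~(\ref{eq:gap}) holds.

For $\nu=1$ the lower edge of the Mott gap can also be controlled without the Hartree approximation or a local equation of state. From here on we measure energies from the pinned level. The two bonds of a site along axis $j$ have the same hopping, so the site energy $-2\tau$ is minus the sum of the hoppings on its bonds. In a box of whole cells the Hubbard Hamiltonian is
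\begin{eqnarray}
H&=&\sum_{\langle ik\rangle}K_{ik}+\sum_iU_iD_i,\label{eq:H}\\
K_{ik}&=&-t_{ik}\sum_\sigma(c_{i\sigma}+c_{k\sigma})^\dagger(c_{i\sigma}+c_{k\sigma}),\nonumber
\end{eqnarray}
where $D_i$ projects on double occupancy. Each bond obeys $-4t_{ik}\le K_{ik}\le0$. For any $\kappa\ge2t_{ik}$ it also obeys
\begin{equation}
K_{ik}+\kappa(D_i+D_k)\ge-2t_{ik}-4t_{ik}^2/\kappa .
\label{eq:bond}
\end{equation}
To check this, fix the number of atoms on the bond and drop the indices. For $0$, $1$, $3$ and $4$ atoms, the lowest eigenvalues on the left are $0$, $-2t$, $\kappa-4t$ and $2\kappa-4t$. For two atoms, only the singlet mixes with a doubly occupied state. The lowest eigenvalue is $-2t+(\kappa-\sqrt{\kappa^2+16t^2})/2$, which satisfies the bound.

Let $P_i$ project on an empty site, so that $n_i=1-P_i+D_i$. Sum Eq.~(\ref{eq:bond}) over bonds and compare with the polarized unit-filled state, whose energy is $-2\sum t_{ik}$. Every ground state of $H-\mu N$ then satisfies
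\begin{equation}
\sum_i\big[\mu\langle P_i\rangle+(U_i-6\kappa-\mu)\langle D_i\rangle\big]\le\frac4\kappa\sum_{\langle ik\rangle}t_{ik}^2 .
\end{equation}
At strong coupling we may take $\kappa=\min_iU_i/12$. For $0<\mu\le\min_iU_i/4$, the density of empty and doubly occupied sites is then $O(t^2/\mu U)$, however irregular the beams are. At $U=\infty$ there are no holes for any $\mu>0$. For $\mu<0$ there are holes, since removing the zero-energy orbital $(-1)^i$ from the polarized state gains $|\mu|$, as in Nagaoka's problem \cite{Nagaoka}. In this limit the lower edge of the Mott gap is exactly the pinned level.

\subsection{Choosing the beams}

We next show that running waves cannot replace the added standing wave. Let $e(s)$ be either edge of the lowest band of $s\sin^2x$. For an attractive lattice the edge is $e(s)-s$. The function $e$ is analytic for real $s$, and at large $s$ \cite{DLMF}
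\begin{equation}
e(s)=\sqrt s-\frac14-\frac1{16\sqrt s}+O(1/s).
\label{eq:mathieu}
\end{equation}
A coaxial Gaussian running wave adds a term $\beta s^p$, where $p>0$ is the squared ratio of the waists. Suppose that finitely many such terms made the edge constant on an interval. By analyticity it would be constant for all $s>0$. Analyticity at $s=0$ excludes noninteger powers, so $e$ would be a polynomial. This contradicts Eq.~(\ref{eq:mathieu}).

For the single compensating beam of Ref.~\cite{MHH} we can bound the residual from below. Fix $\lambda>1$. Suppose the compensated edge is within $\delta$ of a constant at the four depths $\lambda^ms$, $m=0,\dots,3$. Let $F_0,F_1,F_2$ be the successive differences of the uncompensated edge. Each is within $2\delta$ of the corresponding term of a geometric progression, so
\begin{equation}
|F_0F_2-F_1^2|\le2\delta\,(|F_0|+2|F_1|+|F_2|)+8\delta^2 .
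\label{eq:four}
\end{equation}
For a repulsive lattice, $F_m=X\lambda^{m/2}+Y\lambda^{-m/2}+O(1/s)$, with $X=(\sqrt\lambda-1)\sqrt s$ and $Y=(1-\lambda^{-1/2})/(16\sqrt s)$. The left side of Eq.~(\ref{eq:four}) tends to the positive constant $XY(\lambda^{1/2}-\lambda^{-1/2})^2$, while $F_m=O(\sqrt s)$. For an attractive lattice $F_m$ contains the further term $-(\lambda-1)\lambda^ms$. The left side then grows as $s^{3/2}$, while $F_m=O(s)$. Thus, for large $s$ and every $\beta$ and $p$,
\begin{equation}
\delta\ge c_\lambda\,s^{-1/2}\ \ \mbox{(rep.)},\qquad
\delta\ge c_\lambda\,s^{1/2}\ \ \mbox{(attr.)},
\label{eq:residual}
\end{equation}
with $c_\lambda>0$. The bandwidth, in contrast, falls as $e^{-2\sqrt s}$ up to a power of $s$.

This gives an unbounded gain in size in the deep-lattice limit. Fix the ratio of the depths at the center and at the edge of the cloud. Increase both, while lowering the scattering length so that $U=7t$ at the edge. The Hartree gap lies within $U+W$ of the band edge, and $U+W$ is exponentially small throughout the cloud. By Eq.~(\ref{eq:residual}), running-wave compensation cannot keep $\mu$ in the gap over any fixed ratio of depths. Every connected AF stretch of a diagonal therefore shrinks to zero in units of $w$, whereas the volume (\ref{eq:volume}) stays fixed. For the shallow lattices and strong interactions plotted in Ref.~\cite{MHH}, the fit already reaches the end of the gap along the diagonals. We claim no gain along those lines at those parameters.

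The design $\nu=0$ is in fact forced. Consider a nonuniform potential made with at most two Gaussian waists, $V=av^{(1)}+a^pv^{(2)}$, with $p>1$ and bounded $\pi$-periodic $v^{(1)},v^{(2)}$. If its band bottom is constant on an interval of $a$, then by analyticity it vanishes for all $a>0$. In terms of the Fourier coefficients $V_m$, the band bottom at small $a$ is
\[
V_0-\sum_{m\ne0}\frac{|V_m|^2}{4m^2}+O(\|V\|_\infty^3).
\]
The first order requires $v^{(1)}$ to have zero mean. If $v^{(1)}=0$, the same expansion forces $v^{(2)}=0$. Otherwise there is a negative term of order $a^2$, which only $a^p\langle v^{(2)}\rangle$ can cancel. Hence $p=2$, and the waists must be in the ratio $\sqrt2$.

Now let $v^{(1)}=-4\cos2x$, and allow any second harmonic, $v^{(2)}=c_0+c_1\cos4x+c_2\sin4x$. Write the zero-energy state as $e^u$ with periodic $u=\sum_ma^mu_m$, so that $u''+u'^2=V$. The first three orders give $u_1=\cos2x$, $c_0=2$, and
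\[
u_2''=(c_1+2)\cos4x+c_2\sin4x,\qquad u_3''=-2u_1'u_2' .
\]
The mean of the fourth order is $\langle u_2'^2\rangle+2\langle u_1'u_3'\rangle=0$. Integration by parts gives $\langle u_1'u_3'\rangle=-\langle u_1^2u_2''\rangle=-(c_1+2)/4$, so
\[
(c_1+2)^2+c_2^2=16(c_1+2).
\]
As $a\to\infty$, the band bottom divided by $a^2$ tends to $\min v^{(2)}$, which must vanish. This gives $c_1^2+c_2^2=4$. The two conditions imply $c_1=-2$ and $c_2=0$, which is Eq.~(\ref{eq:v}) with $\nu=0$.

\subsection{Cooling the N\'{e}el state}

With the top of the band pinned, a deep region of the lattice is an almost flat band at zero energy. The same energy lies inside the Mott gap of a shallower region. The deep region can therefore absorb the entropy of the N\'eel state without any added potential offset.

Consider the Gibbs state $\rho$ of $H-\mu N$ at temperature $T$, with total entropy $S$. Let $R$ be any set of $M$ sites, holding $N_R$ atoms on average. Suppose that $t_{ik}\le t_R$ on all bonds touching $R$, and that $U_i\ge U_R\ge12t_R$ in $R$. Let $M_\partial$ be the number of bonds with exactly one end in $R$, and put $\sigma(n)=-n\ln(n/2)-(1-n)\ln(1-n)$. Then for every $n\in[0,1]$,
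\begin{eqnarray}
T\,[M\sigma(n)-S]&\le&M\left[6(1-n)\,t_R+\frac{72t_R^2}{U_R}\right]\nonumber\\
&&+\,4M_\partial t_R+\mu\,(N_R-nM).
\label{eq:cool}
\end{eqnarray}

To prove this, form a trial state $\rho'$ that keeps the reduced state of $\rho$ outside $R$. Each site of $R$ is independently empty, up or down, with probabilities $1-n$, $n/2$ and $n/2$. Then $S(\rho')\ge M\sigma(n)$. Since $\rho$ minimizes the grand potential,
\[
T\,[S(\rho')-S]\le\langle H-\mu N\rangle_{\rho'}-\langle H-\mu N\rangle_\rho .
\]
Terms entirely outside $R$ cancel on the right, and each boundary bond contributes at most $4t_R$. In $\rho'$, an inner bond has energy $-2nt_{ik}$ and there is no double occupancy in $R$. In $\rho$, Eq.~(\ref{eq:bond}) with $\kappa=U_R/6$ shows that the inner bonds and the interaction in $R$ together have energy at least $-\sum(2t_{ik}+24t_{ik}^2/U_R)$. There are at most $3M$ inner bonds, which gives Eq.~(\ref{eq:cool}).

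Choose the atom number so that $\mu=0$, and take $n=2/3$. Whenever $S<M\ln3$,
\begin{equation}
T\le\frac{2+72t_R/U_R+4M_\partial/M}{\ln3-S/M}\;t_R .
\label{eq:T}
\end{equation}
By Eq.~(\ref{eq:t}), {\it at fixed volumes and fixed total entropy the temperature falls at least as fast as $e^{-4a_R}$}, where $a_R$ is the depth parameter of the reservoir. For other values of $\mu$ with $N_R\le M$, the choice $n=N_R/M$ removes the last term of Eq.~(\ref{eq:cool}). The capacity per reservoir atom is then $\sigma(n)/n$. It equals $1.65$ at $n=2/3$ and is unbounded at low filling, compared with $\ln2=0.69$ for a spin reservoir \cite{Zaletel}.

As an example, take a cubic box of $L^3$ sites. Give each beam the value $a=0.4$ on a central square of side $L/2$, and $a_R=1.4$ outside it. We neglect the thickness of the transition. The central cube is then a homogeneous Hubbard model with $t\approx0.05E_R$. We tune it to $U=12t$, where the strongest order was seen in Ref.~\cite{Shao}. Its site energy is $-6t=-U/2$, so $\mu=0$ is exactly its particle-hole symmetric point.

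The reservoir consists of the sites outside the three central columns. It has $M=L^3/2$, $M_\partial=3L^2$, $t_R\approx0.013t$ and $U_R\ge12t$. For $L=100$ and an entropy of $0.3$ per site of the box, Eq.~(\ref{eq:T}) gives $T\lesssim0.06t$ in a core of $1.25\times10^5$ sites. This is a fifth of the N\'eel temperature $T_N\approx0.3t$ \cite{Staudt}. The bound concerns the equilibrium state. Reaching it takes many hopping times $\hbar/t_R$, and we have not analyzed this dynamics.

\subsection{Tolerances and Bragg detection}

An error in the common profile $a_j$, or a drift of its overall scale, does not move the pinned edge. For $\nu=1$ the middle of the gap is at $(U-W)/2$, so it moves only through the changes in $U$ and $t$. An error in the ratios (\ref{eq:ratios}) is not cancelled, and it shifts the edge by at most the maximum error in the potential. The beams must therefore share their profile as prescribed. A small phase error of the second harmonic has no first-order effect, by parity.

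To enlarge the N\'eel region, these errors need only be small compared with the Mott gap, which requires percent-level matching. Cooling is more demanding. Site-energy errors $\delta_i$ add at most $2\sum_{i\in R}|\delta_i|$ to the right side of Eq.~(\ref{eq:cool}), by the same proof. The full benefit thus needs a variation across the reservoir of order $t_R$ or less, which is a few parts in $10^5$ of $V_L$ in our example. Over any fixed range of depths, Eq.~(\ref{eq:residual}) shows that the compensation of Ref.~\cite{MHH} cannot meet this condition in a deep lattice, even with perfect beams.

Reference~\cite{MHH} also recommends deepening the lattice before Bragg scattering, and warns that the ramp exerts forces on thermal defects. If the ratios (\ref{eq:ratios}) for $\nu=1$ are maintained, the kinetic and potential energy of a hole stays between $0$ and the local bandwidth throughout the ramp. The bias on holes therefore disappears together with the hopping. Doubly occupied sites still feel the spatial variation of $U$.

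\subsection{Conclusions}

We have found an optical lattice in which one edge of the lowest band does not depend on the local laser intensity. It requires one beam per axis beyond the usual compensated lattice, and the dependence cancels to all orders. The one-atom results are exact for the continuum model. The bounds on holes and on the temperature are rigorous for its Hubbard reduction. The identification of the N\'eel phase uses the Hartree approximation and the LDA, and is not a proof of long-range order. The hopping and the interaction still follow the beam profile. They can now be shaped without displacing the band edge, so that a homogeneous N\'eel core and a flat-band reservoir can share one chemical potential.

\end{document}
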